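\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{mlem}[defi]{Main Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}\newcommand{\bb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}[1]{\par\smallskip\noindent{\bf #1}\ }
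\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Algebraic Flows and the Second Main Theorem\\[2mm]
for Semi-Abelian Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}
\section{Introduction}

An entire curve which is Zariski dense in a semi-abelian variety $G$ meets every divisor $D\subset G$. This statement, known as Lang's Conjecture, was proved by Siu and Yeung (\cite{SY}) for abelian varieties and by Noguchi (\cite{No}) in general. Dethloff and Lu (\cite{DL}, Theorems 5.1 and 5.3) derived it from negatively curved jet metrics and obtained a big Picard analogue.

Its quantitative form is the Second Main Theorem of Yamanoi (\cite{Ya}) and of Noguchi, Winkelmann and Yamanoi (\cite{NWY1}, \cite{NWY2}). For reduced $D$ and a suitable compactification of $G$, it counts the distinct intersection points:
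\begin{equation}\label{old}
N_1(r,f^*D)\geq T_f(r,\bar D)-\e T_f(r)\quad\|.
\end{equation}
The sign $\|$ excludes a set of radii of finite Lebesgue measure. These methods were carried over to punctured disks in \cite{CDY} and to several variables in \cite{Wg}. The error in (\ref{old}) comes from the multiple points of $f^*D$, which are intersections in codimension two, and Example 5.36 of \cite{NWY1} shows that it need not be logarithmic. For curves of finite order in $(\C^*)^s$, the recent preprint \cite{St} describes the intersections with a subvariety of codimension two, up to polylogarithmically many points.

Our purpose is to find out what this error consists of, for curves of arbitrary order in any semi-abelian variety. We prove that all but $O(T_f(r)^\e)$ multiple points have the same cause: in some quotient of $G$, the curve differs by a slowly growing map from an algebraic flow, that is, from the exponential of an algebraic curve (the term is taken from \cite{UY}). If there is no such quotient, then for every $\e>0$
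\begin{equation}\label{new}
N_1(r,f^*D)=T_f(r,\bar D)+O(T_f(r)^\e)\quad\|.
\end{equation}
We also prove (\ref{new}) for every smooth curve $D$ in a semi-abelian surface and every entire curve not contained in a translate of a one-parameter subgroup. For $G=(\C^*)^s$ we evaluate the contribution of the flows. For every Zariski dense entire curve this gives a formula with secondary terms,
\begin{equation}\label{exact}
N_1(r,f^*D)=T_f(r,\bar D)-\sum_jc_j\,T(r,e^{2\pi iu_j})+O(T_f(r)^\e)\quad\|,
\end{equation}
with finitely many $c_j\in\Q$ and algebroid functions $u_j$. The secondary terms are $O(T_f(r)^{1/2})$. Examples show that this bound, and the bound $O(T_f(r)^\e)$ for the remaining multiple points, are optimal. For general $G$ we locate the contribution of the flows but do not evaluate it.

The proof follows the strategy of Pila and Zannier (\cite{PZ}), which combines point counting (\cite{BP}, \cite{PW}) with the differential algebra of Ax (\cite{Ax}). A curve of infinite order can only be approximated by definable sets, so counting yields approximate relations, whereas Ax's argument needs exact ones. The main step is to pass from the former to the latter.

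Section 1 contains the estimates from function theory, and section 2 those for lattice points. In section 3 we construct derivations at a generic intersection point and prove a version of Ax's lemma for valued fields. The results are stated and proved in section 4. A definability lemma is proved in the appendix.

\section{The differential field of a curve}
\subsection{Growth}

Let $p:G\to A$ be the abelian quotient of $G$ and $\T=\ker p$. Let $\exp:\g\to G$ be the universal covering, $\Lambda$ its kernel, and $\omega=d\exp^{-1}$ the invariant $\g$-valued 1-form. If $B$ is an algebraic subgroup, then $\bb$ is its Lie algebra, and a subscript $B$ denotes images in $G/B$ or $\g/\bb$.

We fix a holomorphic map $f:\{|\xi|>1/2\}\to G$, and let $X(f)$ be the Zariski closure of its image. This covers entire curves and, after inversion, punctured disks. The order function $T=T_f(r)$ and the counting functions $N$ and $N_1$ (with and without multiplicities) refer to $1\leq|\xi|\leq r$. The First Main Theorem then holds up to $O(\log r)$. {\it We assume throughout that}
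\begin{equation}\label{standing}
T_f(r)\neq O((\log r)^2).
\end{equation}
This holds for every nonconstant entire curve.

We put $\xi=e^z$, regard $f$ as a function of $z$, and write a prime for $d/dz$. Then $f=\exp F$ with
$$F(z)=\frac{\lambda_0z}{2\pi i}+\sum_{j\in\Z}a_je^{jz},\qquad\lambda_0\in\Lambda .$$
We have $|a_j|r^j=O(T+\log r)$ uniformly for $j\geq1$. For the image of $a_j$ in ${\rm Lie}\,A$ this follows from Parseval's formula. If $l$ is a linear form with $\re l(\Lambda)=0$, then $|\re l(F)|$ is bounded by a multiple of a Weil function of the boundary of $G$, and its Fourier coefficients give the estimate for $l(a_j)$. This suffices, because such forms separate the points of ${\rm Lie}\,\T$.

By (\ref{standing}), some $a_j$ with $j\geq1$ is nonzero, so $r=O(T)$. If only finitely many are nonzero, we put $\ell=\log T$ and call every large $r$ {\it regular}. Otherwise $T$ grows faster than any power of $r$. We then put $\ell=r\log T$ and call a large $r$ {\it regular} if $T_f(re^{2/\ell^2})\leq T^2$. By Borel's Lemma the remaining radii have finite measure. From now on $r$ is regular. In both cases
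$$\log T\leq\ell=T^{o(1)},$$
and each $F^{(j)}$ is bounded by $T^{O(1)}|z+1|$ on the strip $-1/2<\re z<\log r+\ell^{-2}$. We set
$$\Pi=\{0\leq\re z\leq\log r,\ 0\leq\im z<2\pi\}.$$

Let $R=\C[F,F',F'',\dots]$ be the ring generated by the coordinates of the $F^{(j)}$. Its fraction field $K$ lies in the field $\cM$ of meromorphic functions of $z$. The elements of its algebraic closure $\bar K\subset\bar\cM$ are meromorphic functions on finite branched coverings.

\begin{lem}\label{size}
{\rm a)} Given finitely many nonzero $b\in\bar K$, the $\ell^{-3}$-neighborhood of $\Pi$ is covered by $\ell^{O(1)}$ ``bad'' disks of radius $e^{-\ell^2}$ and $\ell^{O(1)}$ ``good'' disks with the following property. On the double of a good disk, every branch of every $b$ is holomorphic, satisfies $|\log|b||\leq\ell^{O(1)}$, and varies by a factor $1+o(1)$.

{\rm b)} The nonzero elements of a finite dimensional $\C$-subspace of $\bar K$ vanish at $\ell^{O(1)}$ points over $\Pi$, uniformly.
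\end{lem}

\pf{Proof} First let $b\in R$. For some $q$, the function $b/(z+1)^q$ is bounded by $T^{O(1)}$ on the above strip. Map the strip onto the unit disk so that a fixed point $z_0$ with $b(z_0)\neq0$ goes to $0$. Points within $2\ell^{-3}$ of $\Pi$ have hyperbolic distance $O(\log\ell)$ from $z_0$, so their images have distance at least $\ell^{-O(1)}$ from the unit circle. The formulas of Jensen and Poisson-Jensen give a set $E$ of $\ell^{O(1)}$ points such that, in this region,
$$|\log|b(z)||\leq\ell^{O(1)}\big(1+\log^+(1/{\rm dist}(z,E))\big).$$
For $b\in\bar K$ we apply this to the coefficients and the discriminant of an equation of $b$.

Center the bad disks at $E$. At distance at least $e^{-\ell^2}/2$ from $E$ we have $|\log|b||\leq\ell^m$ for some $m$. By the gradient estimate for harmonic functions, the disk of radius $\ell^{-m-1}\min({\rm dist}(z,E),\ell^{-3})$ about a point $z$ outside the bad disks is good. There are $O(\ell^2)$ dyadic scales, so $\ell^{O(1)}$ such disks suffice.

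For b), take norms and clear denominators. On a finite dimensional subspace of $R$, the maximum over finitely many suitable points $z_0$ is a norm, so Jensen's bound is uniform. \qed

\subsection{The Zariski closure over $K$}

Let $\cX\subset G_K$ be the Zariski closure of the point $f\in G(\cM)$. Its dimension is the transcendence degree of $K(f)$ over $K$. Let $\nabla$ be the derivation of $\cO_{G_K}$ which acts as $d/dz$ on $K$ and as the invariant vector field $F'$ on $\cO_G$. Thus $(\nabla\theta)(f)=\theta(f)'$. The next lemma is essentially Kolchin's theory of $G$-primitive extensions.

\begin{lem}\label{inv}
{\rm a)} $\cX$ has no proper nonempty $\nabla$-invariant closed subscheme.

{\rm b)} If $Z\subset X(f)$ has codimension at least two, then so has $Z\cap\cX$ in $\cX$. If a divisor $D$ with local equation $\theta$ cuts out a generically reduced divisor on $X(f)$, then
$$\cZ_D=\cX\cap\{\theta=\nabla\theta=0\}$$
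has codimension at least two in $\cX$.
\end{lem}

\pf{Proof for a)} On $G_\cM$, translation by $-f$ turns $\nabla$ into the derivation which acts on the scalars only. So an invariant subscheme has the form $f+Y$ over $\cM$, with $Y$ defined over $\C$. For $a\in G(\C)$ the closure of $f+a$ in $G_K$ is $\cX+a$. Hence $\cX_\cM=f+B_0$, where $B_0$ is the stabilizer of $\cX$. A nonempty invariant subscheme of $\cX$ contains some $f+a$ with $a\in B_0$, and therefore contains $\cX$.

\pf{Proof for b)} By the above, $\cX_\cM$ is a base change of the generic fiber of $X(f)\to X(f)/B_0$. This gives the first assertion, and shows that $D\cap\cX$ is generically reduced. A component of $D\cap\cX$ on which $\nabla\theta$ vanished would thus be invariant. \qed

Part a) holds for any holomorphic curve and any differential subfield of $\cM$ containing $\C(F')$.

Cover $A$ by finitely many affine open sets $U$ with $p^{-1}(U)=U\times\T$, and choose compact sets $U'\subset U$ which still cover $A$. We write $w^\alpha$ for the characters of $\T$.

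\begin{lem}\label{cluster}
Let $\theta=\sum a_\alpha w^\alpha$ with $a_\alpha\in\cO(U)\otimes R$ and $\theta(f)\not\equiv0$. Consider points $z_0\in\Pi$ with $p(f(z_0))\in U'$.

{\rm a)} $\theta(f)$ has $\ell^{O(1)}$ zeros, with multiplicities, within distance $e^{-\ell^{3/2}}$ of $z_0$.

{\rm b)} Except for $\ell^{O(1)}$ points $z_0$, the order of $\theta(f)$ at $z_0$ is bounded by a constant.

{\rm c)} Every effective divisor $D$ on $G$ admits a smooth equivariant compactification of $G$ such that $m_f(r,\bar D)=O(\log T)\ \|$ whenever $X(f)=G$.
\end{lem}

For entire curves, c) is contained in \cite{NWY2}.

\pf{Proof for a) and b)} We omit $f$ from the notation. After dropping terms and rescaling the others, we may assume that the terms $a_\alpha w^\alpha$, say $q$ in number, are linearly independent over $\C$ along $f$. Write $\nabla^j(a_\alpha w^\alpha)=A_{j\alpha}w^\alpha$ with $A_{j\alpha}\in\cO(U)\otimes R$. By the Wronskian criterion, $\Theta=\det(A_{j\alpha})_{j<q}$ is not identically zero along $p\circ f$. Cramer's rule, and Lemma \ref{inv} a) applied to $p\circ f$ and the ideal generated by the $\nabla^j\Theta$, give identities along the curve
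\begin{equation}\label{cramer}
\Theta w^\alpha=\sum_{j<q}M_{j\alpha}\theta^{(j)},\qquad 1=\sum_jb_j\Theta^{(j)},
\end{equation}
with $M_{j\alpha}\in\cO(U)\otimes R$ and $b_j\in\cO(U)\otimes K$. These imply b).

Put $\delta=e^{-\ell^{3/2}}$ and $M=\max|w^\alpha(z_0)|$. On the disk of radius $4\delta$ about $z_0$, the map $F$ varies by $o(1)$, so $|\theta|\leq T^{O(1)}M$. By Lemma \ref{size} there is a point within $\delta/3$ of $z_0$ where $|b_j|\leq e^{\ell^{O(1)}}$. The second identity and Cauchy's estimate give a point within $2\delta/3$ of $z_0$ where $|\Theta|\geq e^{-\ell^{O(1)}}$. The first identity then gives a point within $\delta$ of $z_0$ where $|\theta|\geq e^{-\ell^{O(1)}}M$. Now a) follows from Jensen's formula.

\pf{Proof for c)} We may assume that $D$ has an equation $\theta$ with $a_\alpha\in\cO(U)$ over each $U$. Its terms are independent along $f$. Compactify $\T$ by a smooth projective fan which refines the normal fans of the Newton polytopes of these equations. On each toric chart, $\theta$ divided by the dominant monomial is an equation of $\bar D$. So $\log(\max|w^\alpha|/|\theta|)$ is a Weil function of $\bar D$ over $U'$.

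Here (\ref{cramer}) holds over the field $\C(F',F'',\dots)$, whose elements are meromorphic in $\xi$ with characteristic $O(\log T)\ \|$. It bounds the Weil function by a sum of terms $\log^+$ of such elements, of $\theta^{(j)}/\theta$ and of $\Theta^{(j)}/\Theta$. The lemma on the logarithmic derivative finishes the proof. \qed

\subsection{Closed forms}

Let $\cN$ be the $\C$-vector space of closed forms $\nu\in\Omega_{\bar K/\C}$ with $\nu(d/dz)=0$. It records transcendental relations in $\bar K$. For example, it contains $dx-du/u$ if $x$ and $u=e^x$ both lie in $\bar K$.

\begin{lem}\label{forms}
{\rm a)} $\cN$ is finite dimensional, and a basis of $\cN$ is linearly independent over $\bar K$.

{\rm b)} Let ${\bf k}\supset\C$ be a field, let $L$ be the algebraic closure of the fraction field of ${\bf k}\otimes_\C\bar K$, and extend $d/dz$ to $L$ by zero on ${\bf k}$. A closed form in $\Omega_{L/{\bf k}}$ which annihilates $d/dz$ lies in $L\cN$. An element of $\bar K$ with a primitive in $L$ has one in $\bar K$.
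\end{lem}

\pf{Proof for a)} The Lie derivative along $d/dz$ makes $\Omega_{\bar K/\C}$ a module over the left Noetherian ring $\bar K[d/dz]$, generated by the coordinates of $dF$. By Cartan's formula the elements of $\cN$ are horizontal. So the submodule $\bar K\cN$ is spanned by finitely many of them. Horizontal vectors which are independent over the constants are independent over $\bar K$.

\pf{Proof for b)} The data are defined over a domain $\mathcal B$ which is \'etale over $\mathcal A\otimes\bar K$, for a finitely generated $\C$-algebra $\mathcal A\subset{\bf k}$. The $\bar K$-homomorphisms $\mathcal B\to\bar K$ which map $\mathcal A$ to $\C$ are Zariski dense in ${\rm Spec}\,\mathcal B$, and they commute with all derivations of $\bar K/\C$. They map the primitive to a primitive and the form into $\cN$. Hence the class of the form in $\mathcal B\otimes(\Omega_{\bar K/\C}/\bar K\cN)$ is zero. \qed

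We fix a smooth affine variety $W$ with $\C[W]\subset\bar K$ on which the forms of $\cN$ are defined and regular. The inclusion gives a point $y\in W(\bar K)$, that is, a finitely valued curve in $W$.

\section{Tame sets}

Fix a sequence of regular radii $r_n\to\infty$, so that $T$, $\ell$ and $\Pi$ depend on $n$. We use the o-minimal structure of restricted sub-Pfaffian sets, with its notions of format and degree. A sequence $X=(X_n)$ of such sets is {\it tame} if its format is bounded and its degree is $\ell^{O(1)}$. We need the following facts from Binyamini, Novikov and Zak (\cite{BNZ}, sections 1 to 3).

\begin{itemize}
\item[(T1)] Zero sets of polynomials of degree $\ell^{O(1)}$ are tame. So are the graphs of a fixed Pfaffian function over arbitrary compact boxes in its domain. Tameness is preserved by first order formulas of fixed length and by unions of $\ell^{O(1)}$ uniformly tame sets. Projections of tame sets have tame sections over their images. A tame set and each of its fibers have $\ell^{O(1)}$ connected components.
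\item[(T2)] For fixed $s$, a tame set of dimension $j$ in a unit cube lies within distance $e^{-\ell^2}$ of the images of $\ell^{O(1)}$ maps on $(0,1)^j$ of $C^s$-norm at most $1$.
\end{itemize}

A tame set $X\subset[-T^c,T^c]^k$, with $c$ constant, is {\it thin} if its measure is at most $e^{-\ell^2}$ for large $n$. The next lemma is the determinant method of \cite{BP} and \cite{PW}, applied to points near a set as in \cite{Ha}.

\begin{lem}\label{det}
Let $X$ be thin and $\e>0$. For large $n$, the integer points of $X_n$ lie on at most $T^\e$ hypersurfaces of bounded degree.
\end{lem}

\pf{Proof} Every point of $X$ has distance $O(e^{-\ell^2/k})$ from the boundary of $X$, which is tame of dimension less than $k$. This settles $k=1$.

For $k>1$, rescale the boundary, apply (T2), and divide $(0,1)^{k-1}$ into cubes of side $T^{-\e/k}$. We obtain at most $T^\e$ pieces. Consider the determinant of the $q\asymp d^k$ monomials of degree at most $d$ at $q$ points of one piece. If $s$ is large, Taylor expansion bounds it by $O(T^{cdq-\kappa\e/k})$, where $\kappa\asymp q^{k/(k-1)}$. This tends to zero if $d$ is large. Moving the points by $T^{O(1)}e^{-\ell^2/k}$ changes it by $o(1)$. So the determinant vanishes for any $q$ integer points near the piece, and all these points lie on one hypersurface of degree at most $d$. \qed

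Let $\mathcal P$ be a fundamental parallelepiped for $\Lambda$ in its real span, and let $\mathfrak n$ be the Lie algebra of the group of positive real points of $\T$. Then $\mathcal P+\mathfrak n$ is a fundamental domain for $\Lambda$ in $\g$. The following lemma is proved in the appendix.

\begin{lem}\label{leaf}
{\rm a)} The graph of $\exp$ over $\{x\in\mathcal P+\mathfrak n:|x|\leq T^c\}$ is tame.

{\rm b)} There is a tame set $W_0\subset W$ which contains all values of $y$ over $\Pi$ outside $\ell^{O(1)}$ disks of radius $e^{-\ell^2}$, and which is a finite union of definable pieces on which local primitives of the forms in $\cN$ are constant.
\end{lem}

\section{The generic intersection point}
\subsection{Construction}

Let $\cZ$ be a proper closed subset of $\cX$. It comes from a closed subset of $G\times{\rm Spec}\,\C[F,\dots,F^{(j)}]$ for some $j$. Let $\cZ_z$ be the fiber of that set over the jet of $F$ at $z$. A {\it hit} is a point $z\in\Pi$ with $f(z)\in\cZ_z$. Another choice of the model changes the set of hits by $\ell^{O(1)}$ points. By Lemma \ref{cluster} a), a disk of radius $e^{-\ell^2}$ contains $\ell^{O(1)}$ hits. For every hit we write
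$$F(z)=\lambda+x,\qquad\lambda\in\Lambda,\quad x\in\mathcal P+\mathfrak n .$$
Both terms have size at most $T^{O(1)}$.

A sequence $\Sigma=(\Sigma_n)$ of sets of hits is {\it large} if $\#\Sigma_n\geq T^\alpha$ for some $\alpha>0$ and infinitely many $n$. In this section we suppose that a large $\Sigma$ is given. We pass to a large subset such that $\lambda(\Sigma_n)$ lies in an irreducible variety $V_n\subset\Lambda\otimes\C$ of bounded degree and of the {\it least possible} constant dimension. We may also assume that $\Sigma_n$ lies in a disk of radius $\ell^{-3}$.

The subsets which are not large form an ideal. So there is an ultrafilter on the disjoint union of the $\Sigma_n$ all of whose members are large. The words ``almost all'' refer to it. Let $\K$ be the corresponding ultrapower of $\C$, and let $C_0\subset\K$ be the algebraically closed field of functions of $n$ alone. The ring
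$$\cO=\{b\in\K:\ |b|\leq e^{\ell^m}\mbox{ for some }m\in\mathbb N\}$$
is a valuation ring, with maximal ideal $\m=\{b:|b|\leq e^{-\ell^m}\mbox{ for all }m\}$. The same formulas define $\cO'$ and $\m'$ in any ultrapower $\K'$ of $\K$.

For each hit choose a place of $\bar\cM$ above it. By Lemma \ref{size}, evaluation at these places embeds $\bar K$ into $\cO$, and we identify $\bar K$ with its image. Likewise $z$ is an element of $\cO$, $\lambda$ is a vector over $\cO$, and $\zeta=f(z)$ is a point of $\cZ(\K)$. We consider the closed $\g$-valued K\"ahler differential
$$\rho=dF-d\lambda-\omega(\zeta).$$
Finally, among the integer coordinates of $\lambda$ we choose a transcendence basis $t=(t_1,\dots,t_k)$, possibly empty, of the field they generate over $C_0$.

\begin{lem}\label{free}
Call a tuple of real elements of $\K$ free if no thin set contains it at almost all hits. Then $t$ is free, and so is $\re z$ or $\im z$.
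\end{lem}

\pf{Proof} The map $t:V_n\to\C^k$ is dominant for almost all $n$. If $t$ were not free, Lemma \ref{det} would give a large subset on which $\lambda$ lies in a proper subvariety of $V_n$ of bounded degree. This contradicts the choice of $V_n$. If neither $\re z$ nor $\im z$ were free, almost all hits would lie in $\ell^{O(1)}$ squares of side $e^{-\ell^2}$. These contain only $\ell^{O(1)}$ hits. \qed

\subsection{Derivations}

\begin{prop}\label{der}
There are $C_0$-linear derivations $\partial_0,\dots,\partial_k$ from $\K$ to an ultrapower $\K'$ such that $|\partial_0z|\geq1$, $\partial_it_j=\delta_{ij}$ for $i,j\geq1$, and for all $i$:
\begin{itemize}
\item[a)] $\partial_i\cO\subset\cO'$;
\item[b)] $\rho(\partial_i)=0$, and $\nu(\partial_i)=0$ for $\nu\in\cN$;
\item[c)] $\partial_ib\equiv b'\,\partial_iz \pmod{\m'}$ for $b\in\bar K$.
\end{itemize}
\end{prop}

\pf{Proof} We construct $\partial_1,\dots,\partial_k$ on the real elements of $\K$, with real values, and extend them $\C$-linearly. We use only that $t$ is free and of size at most $T^{O(1)}$. The same construction for $\re z$ or $\im z$ then gives $\partial_0$. The argument is a form of Yomdin's quantitative Sard theorem (\cite{Yo}).

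For each real $b\in\cO$ fix $m(b)$ with $|b|\leq e^{\ell^{m(b)}}$, taking $m(b)=1$ for $\re z$ and $\im z$. Choose an integer $m$, finitely many real elements $b_1,\dots,b_q$ of $\K$, and finitely many polynomial relations among them over $C_0$. We include among the $b_j$ the real coordinates of $z$, $\lambda$, $\zeta$, $y$ and of $F_j:=F^{(j)}$ for $j\leq m+1$.

On the disk containing $\Sigma_n$, a Taylor polynomial $P$ of degree $\ell^{O(1)}$ approximates $F$ and its first $m+1$ derivatives within $e^{-\ell^{m+4}}$. Now regard the $b_j$ as variables. Let $X\subset\R^q$ be defined by the chosen relations, the bounds $|b_j|\leq e^{\ell^{m(b_j)}}$ for $b_j\in\cO$, and the conditions
$$|F_0|,|\lambda|\leq T^c,\qquad F_0-\lambda\in\mathcal P+\mathfrak n,\qquad\exp(F_0-\lambda)=\zeta,\qquad y\in W_0,$$
$$|F_j-P^{(j)}(z)|\leq e^{-\ell^{m+4}}\quad(j\leq m+1).$$
By Lemma \ref{leaf}, $X$ is tame. For suitable $c$ it contains the data of almost all hits.

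Let $X'$ be the tame set of points of $X$ at which there are {\it no} vectors $v_1,\dots,v_k\in\R^q$ with the following properties. They annihilate $\rho$, $\cN$ and the differentials of the chosen relations; $v_i(t_j)=\delta_{ij}$; and
$$|v_i(b_j)|\leq e^{\ell^3+\ell^{m(b_j)}}\ \ (b_j\in\cO),\qquad|v_i(F_j)-F_{j+1}v_i(z)|\leq e^{-\ell^m}\ \ (j\leq m).$$
We claim that $t(X')$ is thin. Let $\sigma:t(X')\to X'$ be a tame section. A bounded tame function $\phi$ on $t(X')$ has $\ell^{O(1)}$ intervals of monotonicity on each line parallel to an axis. Hence
$$\int_{t(X')}|\partial\phi/\partial t_i|\leq T^{O(1)}\sup|\phi|.$$
Apply this to the compositions of $\sigma$ with the $b_j\in\cO$ and with the $F_j-P^{(j)}(z)$. If $n$ is large and $t(X')$ has measure greater than $e^{-\ell^2}$, then all these functions satisfy $|\partial\phi/\partial t_i|\leq e^{\ell^3}\sup|\phi|$ on a set of positive measure. By o-minimality, this set contains a point near which $\sigma$ is $C^1$ and its component $y$ stays in one piece of $W_0$. The partial derivatives of $\sigma$ at that point have all the listed properties. This contradicts the definition of $X'$ and proves the claim.

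Since $t$ is free, the vectors exist at almost all hits, and they define elements $v_i(b_j)\in\K$. Take a cofinal ultrafilter on the directed set of all the finite choices made above, and let $\K'$ be the corresponding ultrapower. The $v_i(b)$ define derivations $\partial_i:\K\to\K'$ which satisfy a) and b), and c) for $b=F^{(j)}$. Modulo $\m'$, both sides of c) are derivations of $\bar K$. So c) holds on all of $\bar K$. \qed

Let $C\supset C_0$ be the algebraically closed subfield of $\K$ killed by all $\partial_i$. Let $\cR\subset\Omega_{\K/C}$ be the $\K$-span of $\cN$ and the coordinates of $\rho$.

\begin{lem}\label{ax}
The space of $\K$-linear relations among the coordinates of $\rho$ and a basis of $\cN$ is defined over $C$.
\end{lem}

\pf{Proof} This is the argument of \cite{Ax}. The forms are closed and annihilate $\partial_i$, so their Lie derivatives along $\partial_i$ vanish. Hence $\partial_i$ maps a relation to a relation over $\K'$. It must therefore kill the entries of the reduced echelon basis. \qed

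\subsection{The Main Lemma}

We use three results on valued fields of residue characteristic zero.

\begin{itemize}
\item[(V1)] If $E_1\subset E_2$ are valued fields and $E_1$ is algebraically closed, then $\Omega_{\cO_{E_2}/\cO_{E_1}}$ is torsion free, hence flat (\cite{GR}, Theorems 6.5.15 and 6.5.20).
\item[(V2)] The valuation ring of a spherically complete field is a pure injective module over itself (\cite{Wa}).
\item[(V3)] Call a derivation small if it preserves the maximal ideal; it then preserves the valuation ring. A valued field with a small derivation has a spherically complete extension with a small derivation, the same value group, and a differentially closed residue field. In this extension, if a linear differential operator over the valuation ring has nonzero reduction, then every solution of the reduction lifts to a solution in the valuation ring (\cite{ADH}, section 6.3, Corollary 6.9.5 and Theorem 7.0.1).
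\end{itemize}

\begin{mlem}\label{main}
{\rm a)} $\bar K$ and $C$ are linearly disjoint over $\C$.

{\rm b)} Let $\gamma\in\cO\otimes_{\bar K}\Omega_{\bar K/\C}$, and suppose that $\gamma\in\cR+\m\,d\cO$ in $\Omega_{\K/C}$. Then the reduction of $\gamma$ modulo $\m$ lies in the span of $\cN$.
\end{mlem}

\pf{Proof} {\it Step 1: a valued differential field.} Put $\partial=\partial_0/\partial_0z$. Let $E_0$ be a spherically complete immediate extension of $\K'$. By (V1), the map $\cO_{E_0}\otimes\Omega_{\cO/\C}\to\Omega_{\cO_{E_0}/\C}$ is injective with flat cokernel. By (V2), $\partial$ extends to a derivation of $\cO_{E_0}$. This derivation is small, because the maximal ideal equals its square.

Let $E\supset E_0$ be given by (V3), with maximal ideal $\m_E$, residue field $\bar E$ and constant field $C_E\supset C$. The fields $E$ and $C_E$ are algebraically closed. By Proposition \ref{der} c), the map $\bar K\to\bar E$ is an embedding of differential fields. So elements of $\bar K$ which are independent over $\C$ have a Wronskian which is a unit in $E$. This proves a).

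\smallskip
{\it Step 2. If $M\subset E^q$ is an $\cO_E$-module stable under $\partial$, then $M/\m_EM$ is spanned by $M\cap C_E^q$.}

Let $a\in M$. The vectors $\partial^ja$ are linearly dependent, so $Pa=0$ for an operator $P=\sum P_j\partial^j$ over $\cO_E$ with nonzero reduction $\bar P$. Let $s$ be the order of $\bar P$. If $s=0$, then $a\in\m_EM$. Otherwise (V3) gives solutions $u_1,\dots,u_s\in\cO_E$ of the adjoint equation $P^*u=0$ whose reductions are independent over the constants of $\bar E$. Lagrange's identity reads
$$uPa-aP^*u=\partial(Q_ua),\qquad Q_u=\sum_{i<j}\big((-\partial)^{j-1-i}(P_ju)\big)\partial^i .$$
So the vectors $Q_{u_i}a\in M$ are constant. The reductions of the $Q_{u_i}$ have order less than $s$. Their coefficient matrix is the Wronskian matrix of the $\bar u_i$ times an invertible triangular matrix. Hence some $\cO_E$-combination of the $Q_{u_i}$ is congruent to $1$ modulo $\m_E[\partial]$. Applying it to $a$ proves the assertion.

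\smallskip
{\it Step 3.} Put $\Omega=\Omega_{\cO_E/\cO_{C_E}}$. By (V1), $\Omega$ and $\bigwedge^2\Omega$ embed into the corresponding spaces of forms of $E/C_E$. Let $\eta=(\eta_1,\dots,\eta_q)$ consist of the coordinates of $\rho$ and a basis of $\cN$, and set
$$M=\{a\in E^q:\ \langle a,\eta\rangle\in\cO_E\,d\bar K+\m_E\Omega\}.$$
We have $d\m_E\subset\m_E\Omega$, and $\partial b-b'\in\m_E$ for $b\in\bar K$. So the Lie derivative along $\partial$ preserves $\cO_E\,d\bar K+\m_E\Omega$. It maps $\langle a,\eta\rangle$ to $\langle\partial a,\eta\rangle$. Hence $M$ is stable under $\partial$.

By hypothesis and Step 2, $\gamma$ is congruent modulo $\m_E\Omega$ to an $\cO_E$-combination of forms $\langle c,\eta\rangle$ with $c\in M\cap C_E^q$. Each of these forms is closed and annihilates $\partial$. Reduce it to $\Omega_{\bar E/{\bf k}}$, where ${\bf k}$ is the constant field of $\bar E$, which is linearly disjoint from $\bar K$. We obtain a closed form $\sum e_i\,dy_i$ with algebraically independent $y_i\in\bar K$. Contracting $\sum de_i\wedge dy_i=0$ with the derivations over ${\bf k}(y_1,y_2,\dots)$ shows that the $e_i$ are algebraic over this field. By Lemma \ref{forms} b), the reduced form lies in $\bar E\cN$. This proves b). \qed

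By a), $\cS=\K\otimes_{\bar K}\Omega_{\bar K/\C}$ is a subspace of $\Omega_{\K/C}$, and its elements can be evaluated on $d/dz$. The following consequence no longer involves the valuation.

\begin{cor}\label{key}
Let $\gamma\in\cS$ and $\beta=\sum\beta_j\,dt_j$ satisfy $\gamma-\beta\in\cR$. Then the conditions $\beta=0$, $\gamma(d/dz)=0$ and $\gamma\in\K\cN$ are equivalent.
\end{cor}

\pf{Proof} By Proposition \ref{der}, $\beta_j=\gamma(\partial_j)$. So the third condition implies the other two. Suppose that it fails. Extend a basis of $\cN$ to a basis of $\Omega_{\bar K/\C}$. After subtracting an element of $\K\cN$ from $\gamma$ and rescaling, we may assume that $\gamma$ has coordinates in $\cO$ and that its reduction is not in the span of $\cN$. Then $\beta_j\equiv\gamma(d/dz)\,\partial_jz$ modulo $\m'$. Either of the first two conditions would now give $\beta\in\m\,d\cO$, contrary to the Main Lemma. \qed

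\section{Multiple points and the Second Main Theorem}
\subsection{Statement of the results}

Let $f$ satisfy (\ref{standing}), and let $\cZ\subset\cX$ be closed of codimension at least two. Lemma \ref{inv} provides the main examples. The hits of $Z\cap\cX$ are the points of $f^{-1}(Z)$, and the hits of $\cZ_D$ are the multiple points of $f^*D$.

\begin{defi}
A flow of $f$ is a pair $(B,h)$ of a connected algebraic subgroup $B$ and a point $h\in(G/B)(\bar K)$ with the following property. A local lift $g$ of $f_B-h$ to $\g/\bb$ is nonconstant and takes its values in an irreducible algebraic curve, which is not a translate of the Lie algebra of an algebraic subgroup.

Let $Y(B,h)$ be the Zariski closed set of those $\tau\in(G/B)(\C)$ for which the coset of $B$ over $h+\tau$ is contained in $\cZ$. A point $z$ is special for $(B,h)$ if $f_B(z)-h(z)\in Y(B,h)$ for some branch of $h$.
\end{defi}

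All but $\ell^{O(1)}$ special points in $\Pi$ are hits. They are pulled back, by $g$, from the intersection of a fixed algebraic curve with $\exp^{-1}(Y(B,h))$. In what follows, $\bar D$ is the closure of $D$ in the compactification of Lemma \ref{cluster} c).

\begin{theo}\label{A}
Let $\e>0$.
\begin{itemize}
\item[(a)] There are finitely many flows of $f$ such that, for regular $r$, all but $O(T_f(r)^\e)$ hits of $\cZ$ are special for one of them.
\item[(b)] Let $X(f)=G$, let $D$ be a reduced divisor, and let $\cZ=\cZ_D$. The flows can be chosen so that
$$N_1(r,f^*D)=T_f(r,\bar D)-N_{\rm sp}(r)+O(T_f(r)^\e)\quad\|,$$
where $N_{\rm sp}$ counts the special points of $f^*D$ with their multiplicity minus one.
\end{itemize}
\end{theo}

\begin{theo}\label{B}
Let $f$ be a Zariski dense entire curve in $G=(\C^*)^s$, let $D$ be a reduced divisor, and let $\e>0$.
\begin{itemize}
\item[(a)] Up to $O(T_f(r)^\e)$ points for regular $r$, the multiple points of $f^*D$ are the points where one of finitely many entire algebroid functions in $\bar K$ takes an integer value.
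\item[(b)] Formula (\ref{exact}) holds with finitely many $c_j\in\Q$ and entire algebroid functions $u_j\in\bar K$, and $T(r,e^{2\pi iu_j})=O(T_f(r)^{1/2})\ \|$. In particular,
$$N_1(r,f^*D)=T_f(r,\bar D)+O(T_f(r)^{1/2})\quad\|.$$
\end{itemize}
\end{theo}

\begin{cor}\label{CC}
Formula (\ref{new}) holds for all $\e>0$ in each of the following cases.
\begin{itemize}
\item[(a)] $X(f)=G$, $f$ has no flow, and $D$ is any reduced divisor.
\item[(b)] $\dim G=2$, $D$ is smooth, and $f$ is an entire curve whose lift $F$ does not lie in a line.
\end{itemize}
\end{cor}

\pf{Proof of Corollary \ref{CC}} Part (a) is immediate from Theorem \ref{A}. In (b), $f$ is Zariski dense by the logarithmic Bloch Theorem (\cite{DL}, Theorem 5.1). It suffices to exclude a flow with $Y(B,h)\neq\emptyset$.

For such a flow $B=0$. After translating $h$, it lies in $D$ and $F'$ is tangent to $D$ at $h$. The direction of $F'$ is not constant, so $h$ is not contained in a coset of a proper subgroup. The vector $g'$ is also tangent to $D$ at $h$. So the curve containing $g$ is not a line, and $g$ is algebraic over $\C(h)$.

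Let $S$ be the compact curve with function field $\C(g,h)$. Then $dF$ is the pullback of the form $\alpha=dg+\omega(h)$ on $S$. By Lemma \ref{log} below, the periods of $\alpha$ span $\g$. The functions $\phi=\alpha_2/\alpha_1$ and $\psi=\alpha_1/d\phi$ pull back to $dF_2/dF_1$ and $dF_1/d\phi$, which are meromorphic on $\C$. Hence $\alpha$ descends to the curve $S'$ with function field $\C(\phi,\psi)$, and we obtain a nonconstant map $\C\to S'$ which omits its poles. By Picard's Theorem, either $S'$ is rational and there are at most two poles, or $S'$ is elliptic and there are none. In the first case the periods are collinear, and in the second $\phi$ is constant. Both are impossible. \qed

\noindent{\bf Remark } Secondary terms do occur. Take $f=(e^{2\pi i\xi},e^{2\pi i\xi^2})$ and $D=\{(w_1-1)(w_2-1)=0\}$, a toric variant of the example in \cite{NWY1}. Then $T\asymp r^2$ and $N-N_1=2r+O(\log r)$. So the bound $O(T^{1/2})$ is attained. Nonconstant maps $h$ are needed as well. For $u=e^\xi$, the curve $(e^{2\pi iu},e^{2\pi iu^2},u)$ is tangent to the smooth divisor $w_2-1=2w_3(w_1-1)$ whenever $u\in\Z$. Here $h=(1,1,u)$.

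\medskip\noindent{\bf Remark } In part (a) of the two theorems, $\e$ cannot be replaced by a given function $\e(r)\to0$. We adapt an idea of Pila (\cite{Pi}). Let
$$\psi(\xi)=\sum_n\binom{\xi+q_n}{2q_n+1}$$
with rapidly increasing integers $q_n$. The $n$-th term is bounded by $4^{-q_n}e^{\pi|\xi|}$, so $\psi$ is entire. It is integer valued on $\Z$, and it is transcendental because it outgrows every polynomial on $\mathbb N$. Take $f=(e^{2\pi i\xi},e^{2\pi i\psi})$ and $D=\{(w_1-1)(w_2-1)=0\}$. Since $\cZ_D\subset\{(1,1)\}$, a flow with $Y(B,h)\neq\emptyset$ would have $B=0$ and constant $h$, and would make $\psi$ algebraic. So there are no special points. But every integer is a multiple point. For $q_n/8\leq r\leq q_n/4$ we have $T\leq r^{2q_{n-1}+2}$, and $q_n$ may be taken as large as we please.

\medskip\noindent{\bf Remark } We do not prove the analogue of Theorem \ref{B} for general $G$. Already for a dense curve $\exp(\xi\lambda)$ with $\lambda\in\Lambda$, every intersection with a subvariety $Z$ of codimension two repeats with period one. A description by finitely many progressions would require that this one-parameter subgroup meets $Z$ in finitely many points, which we cannot show.

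\subsection{Two lemmas on semi-abelian varieties}

Connected subgroups and homomorphisms of semi-abelian varieties do not change under extension of the algebraically closed base field. We use this freely.

\begin{lem}\label{log}
Let $\C\subset L_1\subset L_2$ be algebraically closed fields, $x\in G(L_2)$ and $c\in\g^*\otimes L_1$. Let $B$ be the smallest subgroup such that the locus of $x$ over $L_1$ lies in a coset of $B$. If $\langle c,\omega(x)\rangle$ is exact in $\Omega_{L_2/L_1}$, then $c$ annihilates $\bb$.
\end{lem}

\pf{Proof} The form has logarithmic poles on a suitable smooth complete model, whereas the differential of a nonconstant function has a pole of higher order. So $\langle c,\omega\rangle$ vanishes on the locus $Z$ of $x$. It then vanishes on the sums of copies of $Z-Z$, and these fill up $B$. \qed

Let $\Gamma_B$ be the group of those $h\in(G/B)(\bar K)$ for which a nonzero multiple is a morphism $W\to G/B$. Morphisms factor through the semi-abelian Albanese variety of $W$, so $\Gamma_B$ is countable modulo constants. In the setting of section 3, let $L\subset\K$ be the algebraic closure of $C\bar K$. We extend $d/dz$ to $L$ by zero on $C$. The constant field of $L$ is then $C$.

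\begin{lem}\label{rigid}
Let $x\in(G/B)(L)$. Let $\mathfrak e$ be a subspace of $(\g/\bb)\otimes C$ which contains no nonzero Lie algebra of an algebraic subgroup. Suppose that $\langle c,\omega(x)\rangle\in C\cN+dL$ in $\Omega_{L/C}$ for every linear form $c$ over $C$ which annihilates $\mathfrak e$. Then $x=h+\tau$ with $h\in\Gamma_B$ and $\tau\in(G/B)(C)$.
\end{lem}

\pf{Proof} The forms $\langle c,\omega(x)\rangle$ are exact over the algebraic closure of $C(W)$. By Lemma \ref{log}, $x$ is algebraic over $C(W)$. If $\tilde x$ is a conjugate of $x$, the forms $\langle c,\omega(\tilde x-x)\rangle$ are exact over $C$, so $\tilde x-x$ is a $C$-point. Summing over the conjugates, we see that a nonzero multiple of $x$ is a rational map from $W_C$ to $G/B$.

Its projection to the abelian quotient is regular, since $W$ is smooth. Along a prime divisor of $W_C$, the residue of the pullback of $\omega$ is the cocharacter which gives the orders of the toric coordinates. By hypothesis it lies in $\mathfrak e$, so it is zero. Thus the map is regular in codimension one, and hence everywhere. Up to a translation it is induced by a homomorphism from the Albanese variety of $W$, and this homomorphism is defined over $\C$. \qed

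\subsection{Proof of Theorem \ref{A}}

The special points of $(B,h)$ depend only on $h$ modulo constants. So the flows with $h\in\Gamma_B$ give countably many sets $S_1,S_2,\dots$ of special points. If (a) fails, there are regular radii $r_n\to\infty$ and sets $\Sigma_n$ of at least $T^\e$ hits outside $S_1\cup\dots\cup S_n$. We apply section 3 to $\Sigma$. We shall show that almost all hits lie in a single $S_j$, which is a contradiction.

Let $Z\subset\cZ_L$ be the locus of $\zeta$ over $L$. Let $B$ be the smallest subgroup such that $Z$ lies in a coset of $B$. The space
$$\mathcal V=\{a\in\g^*\otimes\K:\ \langle a,\omega(\zeta)\rangle\in\cS\}$$
is the conormal space of $Z$ at $\zeta$. It has codimension $\dim Z$ and contains $\bb^\perp$. For $a\in\mathcal V$ put
$$\gamma_a=\langle a,dF-\omega(\zeta)\rangle\in\cS,\qquad\chi(a)=\gamma_a(d/dz).$$
Since $\gamma_a-\langle a,d\lambda\rangle=\langle a,\rho\rangle$, Corollary \ref{key} gives
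\begin{equation}\label{equiv}
\chi(a)=0\iff\langle a,d\lambda\rangle=0\iff\gamma_a\in\K\cN .
\end{equation}
If these conditions hold, then $\langle a,\rho\rangle\in\K\cN$. By Lemma \ref{ax}, $a$ is then a combination of linear forms $c$ over $C$ with $\langle c,\rho\rangle\in C\cN$. For these, $\langle c,\omega(\zeta)\rangle=-d\langle c,\lambda\rangle$ in $\Omega_{\K/L}$, so $c\in\bb^\perp$ by Lemma \ref{log}. Therefore
\begin{equation}\label{chain}
\ker\chi\subset\bb^\perp\subset\mathcal V,\qquad\dim B\leq\dim Z+1<\dim\cX .
\end{equation}

Next, let $H\supset B$ be a connected subgroup whose Lie algebra $\mathfrak h$ satisfies $\mathfrak h^\perp\subset\ker\chi$. We claim that
\begin{equation}\label{dimH}
\dim H\geq\dim\cX .
\end{equation}
Indeed, by (\ref{equiv}) and Lemma \ref{ax}, we can apply Lemma \ref{rigid} to $\zeta_H$ with $\mathfrak e=0$. It gives $\zeta_H=h+\tau$. The vanishing of $\chi$ says that $f_H-h$ has derivative zero. So $f_H$ is algebraic over $K$, which proves (\ref{dimH}).

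In particular, $\chi$ does not vanish on $\bb^\perp$. By (\ref{chain}) we get $\bb^\perp=\mathcal V$. So $Z$ is the full coset over $\zeta_B$, and $\dim B\leq\dim\cX-2$.

Write $\chi=\langle\,\cdot\,,v\rangle$ with $0\neq v\in(\g/\bb)\otimes L$, and put $\mu=\lambda_B$. By (\ref{equiv}), the locus of $\mu$ in $\g/\bb$ over $C$ is a curve $\cC$, and its tangent at $\mu$ is spanned by $v$. There are two cases.

{\it Case 1: $\cC$ is a line.} By (\ref{dimH}), its direction $\mathfrak e$ is not the Lie algebra of a subgroup. By (\ref{equiv}) and Lemmas \ref{ax} and \ref{rigid}, we have $\zeta_B=h+\tau$ with $h\in\Gamma_B$. Then $v$ is the derivative of a lift $g$ of $f_B-h$, and it has coordinates in $\bar K$. Their ratios lie in $\bar K\cap C=\C$. So $\mathfrak e$ is defined over $\C$, and $g$ takes its values in a line of direction $\mathfrak e$.

{\it Case 2: $\cC$ is not a line.} Its Gauss map is then finite, so $\mu$ is defined over $L$. Hence $\langle c,\rho\rangle\in\cR\cap\cS$ for every constant $c\in\bb^\perp$. Corollary \ref{key}, with $\beta=0$, and Lemma \ref{ax} show that this form lies in $C\cN$. Evaluation on $d/dz$ gives $\mu'=v$. Lemma \ref{rigid}, with $\mathfrak e=0$, gives $\zeta_B=h+\tau$ with $h\in\Gamma_B$. Again $v$ has coordinates in $\bar K$ and is the derivative of a lift $g$ of $f_B-h$. By Lemma \ref{forms} b), $g$ has coordinates in $\bar K$. Since $g-\mu$ is defined over $C$, Main Lemma \ref{main} a) shows that the locus of $g$ over $\C$ is a curve $\cC_0$, which is a translate of $\cC$.

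In both cases $(B,h)$ is a flow, and the coset over $h+\tau$ lies in $\cZ_L$. This inclusion is expressed by equations for $\tau$ over $\bar K$. Expand them in a basis of $\bar K$ over $\C$. As $\tau$ is a $C$-point and $C$ is linearly disjoint from $\bar K$, we get $\tau\in Y(B,h)(C)$. So almost all hits are special for $(B,h)$. This proves (a).

For (b), apply (a) with $\e/2$. By Lemma \ref{cluster} a), each multiple point contributes at most $\ell^{O(1)}$ to $N-N_1$. By Lemma \ref{cluster} c), $N(r,f^*D)=T_f(r,\bar D)+O(\log T)\ \|$. \qed

\subsection{Proof of Theorem \ref{B}}

We normalize $\exp x=(e^{2\pi ix_j})$, so that $\Lambda=\Z^s$. Elements of $\bar K$ now live on finite branched coverings of the $\xi$-plane. We use two classical theorems.

\begin{itemize}
\item[(L)] The torsion points on a subvariety of a torus lie in finitely many torsion cosets contained in it (Laurent \cite{La}).
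\item[(S)] The integer points of an irreducible affine curve form, apart from $O(\log M)$ points of norm at most $M$, a disjoint union of finitely many sets $P(\Z)$, where each $P$ is a birational polynomial parametrization of the curve. This follows from Siegel's Theorem (\cite{Se}).
\end{itemize}

Call $u\in\bar K$ a {\it progression} if there is a flow $(B,h)$ with $h\in\Gamma_B$, $0\in Y(B,h)$ and
$$f_B-h=\exp P(u),$$
where $P$ is a polynomial map with $P(\Z)\subset\Lambda_B$. The image of $P$ is not a line, since such a line would be rational. So $\deg P\geq2$, and the image is not invariant under any nonzero translation. It follows that there are only countably many progressions. All but $\ell^{O(1)}$ points of $\Pi$ where a progression is an integer are hits.

\pf{Proof for (a)} We treat an arbitrary $\cZ$ of codimension at least two. As in subsection 4.3, it suffices to find a progression which is an integer at almost all hits. We keep the notation of that subsection.

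The $t_j$ remain algebraically independent over $C$. So $\cC$ is defined over $C_0$, and is given by curves $\cC_n$ of bounded degree. Since $\mu$ is not a $C_0$-point, the number of integer points on $\cC_n$ exceeds any fixed bound for almost all $n$. Hence $\cC_n$ is defined over $\Q$. This excludes Case 1, where $\mathfrak e$ would be rational.

In Case 2, put $c=g-\mu$. Then $\cC_n=\cC_0-c(z)$ at almost all hits. A translation between two of these curves is unique, hence rational. So, after changing $g$ and $h$ by constants, $c(z)$ is rational at almost all hits. Thus $\tau(z)=\exp c(z)$ is a torsion point of $Y(B,h)$.

By (L), almost all $\tau(z)$ lie in a single torsion coset contained in $Y(B,h)$. We enlarge $B$ by the corresponding subgroup and translate $h$ and $g$. Then $0\in Y(B,h)$, and $g(z)\in\Lambda_B$ at almost all hits. We still have $\dim B\leq\dim\cX-2$. Therefore $g$ is neither constant nor contained in a rational line, for otherwise $f_H$ would be algebraic over $K$ for some $H$ with $\dim H<\dim\cX$. So $(B,h)$ is still a flow.

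By Lemma \ref{size} b), $g$ takes each value at $\ell^{O(1)}$ points, and its values at the hits have size at most $T^{O(1)}$ by (\ref{xbound}) below. Hence the exceptional points in (S) do not account for a large set of hits. So $g=P(u)$ for a progression $u$ with $u(z)\in\Z$ at almost all hits.

It remains to prove the size estimate just used. Let $h$ and $g$ be defined over $\bar K$ with $f_B-h=\exp g$, and put $x=F_B-g$. Both $x$ and $\exp x=h$ are meromorphic on a finite covering of $\C$, so $x$ has no poles. We claim that
\begin{equation}\label{xbound}
|x|\leq\ell^{O(1)}\quad\mbox{over }|\xi|\leq r .
\end{equation}
Lemma \ref{size} and the maximum principle give $|\im x|\leq M$ over $|\xi|\leq re^{\ell^{-3}/2}$, with $1\leq M=\ell^{O(1)}$. For each coordinate $x_j$, the geometric mean of $2M+ix_j$ over the sheets is a holomorphic function of $\xi$ with positive real part. Its value at $0$ is $O(M)$. By Carath\'eodory's inequality it is at most $\ell^{O(1)}$ on $|\xi|\leq r$. Each factor has modulus at least $1$, so (\ref{xbound}) follows.

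\pf{Proof for (b)} By (\ref{xbound}), a progression $u$ has no poles and satisfies
\begin{equation}\label{ubound}
|u|=O(|F|^{1/2})+\ell^{O(1)}\quad\mbox{over }|\xi|\leq r .
\end{equation}
The mean of $|\im F|$ over $|\xi|=r$ is $O(T)$. By Kolmogorov's theorem on conjugate functions, the mean of $|F|^{1/2}$ is $O(T^{1/2})$. So (\ref{ubound}) implies $T(r,e^{2\pi iu})=O(T^{1/2})$.

By Lemma \ref{cluster}, $N-N_1$ equals, up to $\ell^{O(1)}$, a finite sum over $j\geq2$ of the counting functions of the sets where $f^*D$ has order at least $j$. These are the hits of $\cX\cap\{\theta=\dots=\nabla^{j-1}\theta=0\}$. Apply (a) to each of them, with $\e/2$. Let $S\to\C$ be the finite Galois covering defined by the resulting progressions and their conjugates. On $S$, each of our sets is a finite union of sets $u^{-1}(\Z)$, up to $O(T^{\e/2})$ points.

Consider an intersection $u^{-1}(\Z)\cap v^{-1}(\Z)$. Suppose first that $u$ and $v$ are algebraically independent. The bad disks of Lemma \ref{size} contain $\ell^{O(1)}$ hits. Divide the good disks into disks which are smaller by the factor $T^{-\e/5}$. On each of these, the determinant argument of Lemma \ref{det}, in one complex variable, puts the integer values of $(u,v)$ on one curve of bounded degree. By Lemma \ref{size} b), the intersection has $O(T^{\e/2})$ points.

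Suppose next that $u$ and $v$ are algebraically dependent. By (S), the intersection is, up to $\ell^{O(1)}$ points, a finite disjoint union of sets $w^{-1}(\Z)$. Here $w\in\C(u,v)$, and $u$ is a polynomial in $w$. So $w$ is holomorphic on $S$ and satisfies (\ref{ubound}), and the argument can be repeated for further intersections.

By inclusion and exclusion, $N-N_1$ is therefore, up to $O(T^\e)$, a rational combination of the counting functions of finitely many sets $u_j^{-1}(\Z)$ on $S$. The function $e^{2\pi iu_j}$ omits $0$ and $\infty$, and $S$ has $\ell^{O(1)}$ branch points over $|\xi|\leq r$. So the First and Second Main Theorems for algebroid functions show that the normalized counting function of $u_j^{-1}(\Z)$ differs from $T(r,e^{2\pi iu_j})$ by at most $\ell^{O(1)}\ \|$. Together with Lemma \ref{cluster} c), this proves (\ref{exact}). \qed

\section{Appendix}

We prove Lemma \ref{leaf}. We first check that a primitive of a closed regular 1-form on a smooth variety has a restricted sub-Pfaffian graph near any given point.

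Regard the variety as a real algebraic manifold. Choose a generic linear projection $x$ to an affine space of the same dimension, and a further generic linear function $w$. By Bertini's Theorem, $w$ generates the function field over $\R(x)$ and satisfies a monic equation whose discriminant $\Delta(x)$ is nonzero at the point. The partial derivatives of $w$ lie in $\R[x,1/\Delta,w]$. The coefficients of the real and imaginary parts of the form lie in $\R[x,1/\Delta,w,1/Q]$, for some $Q\in\R[x,w]$ which is nonzero at the point. So $1/\Delta$, $w$, $1/Q$ and the two real primitives form a Pfaffian chain on a small box.

\pf{Proof for a)} The local inverses of $\exp$ are primitives of $\omega$. So the graph of $\exp$ over the bounded set $\mathcal P$ is restricted sub-Pfaffian. On $\mathfrak n$, the map $\exp$ is given by real exponentials, whose format and degree do not depend on the interval. The assertion follows because the group law is algebraic.

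\pf{Proof for b)} Let $\bar W$ be a smooth projective compactification of $W$ whose boundary $E$ has simple normal crossings. Near any point of $\bar W$, each $\nu\in\cN$ can be written as
$$\nu=\sum_jc_j\frac{du_j}{u_j}+da+\nu_0,$$
where the $u_j$ are local algebraic equations of the components of $E$, the $c_j$ are constants, $a$ is rational, and $\nu_0$ is closed and regular. Indeed, after subtraction of the logarithmic terms, $\nu$ has local meromorphic primitives. Their polar parts form a global section of some $\cO(mE)/\cO$. This section is algebraic by GAGA, so it is locally represented by a rational function $a$.

Cover $\bar W$ by finitely many such neighborhoods, on which the primitives of the $\nu_0$ are restricted sub-Pfaffian. Apply Lemma \ref{size} a) to the $u_j$ and to the ratios of the homogeneous coordinates of $\bar W$. Over a good disk, each branch of $y$ stays in one neighborhood. It satisfies $|u_j/u_j^0-1|\leq1/2$, where $u_j^0$ is the value at the center. Since $\nu(d/dz)=0$, the function
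$$\sum_jc_j\log(u_j/u_j^0)+a+\int\nu_0$$
is constant along the branch. For a basis of $\cN$, these conditions define a subset of $W$ of bounded format and degree. The union of these $\ell^{O(1)}$ subsets is the required set $W_0$. \qed

{\small
\begin{thebibliography}{99}
\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, {\it Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, 2017.
\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971).
\bibitem{BNZ} G. Binyamini, D. Novikov, B. Zak, Wilkie's conjecture for Pfaffian structures, Ann. of Math. 199 (2024); arXiv:2202.05305.
\bibitem{BP} E. Bombieri, J. Pila, The number of integral points on arcs and ovals, Duke Math. J. 59 (1989).
\bibitem{CDY} B. Cadorel, Y. Deng, K. Yamanoi, Hyperbolicity and fundamental groups of complex quasi-projective varieties (I), arXiv:2511.04405.
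\bibitem{DL} G. Dethloff, S. Lu, Logarithmic jet bundles and applications, Osaka J. Math. 38 (2001).
\bibitem{GR} O. Gabber, L. Ramero, {\it Almost Ring Theory}, Lecture Notes in Math. 1800, 2003; arXiv:math/0201175.
\bibitem{Ha} P. Habegger, Diophantine approximations on definable sets, Selecta Math. 24 (2018).
\bibitem{La} M. Laurent, \'Equations diophantiennes exponentielles, Invent. Math. 78 (1984).
\bibitem{No} J. Noguchi, On holomorphic curves in semi-Abelian varieties, Math. Z. 228 (1998).
\bibitem{NWY1} J. Noguchi, J. Winkelmann, K. Yamanoi, The second main theorem for holomorphic curves into semi-Abelian varieties, Acta Math. 188 (2002).
\bibitem{NWY2} J. Noguchi, J. Winkelmann, K. Yamanoi, The second main theorem for holomorphic curves into semi-Abelian varieties II, Forum Math. 20 (2008).
\bibitem{Pi} J. Pila, Integer points on the dilation of a subanalytic surface, Q. J. Math. 55 (2004).
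\bibitem{PW} J. Pila, A. Wilkie, The rational points of a definable set, Duke Math. J. 133 (2006).
\bibitem{PZ} J. Pila, U. Zannier, Rational points in periodic analytic sets and the Manin-Mumford conjecture, Rend. Lincei Mat. Appl. 19 (2008).
\bibitem{Se} J.-P. Serre, {\it Lectures on the Mordell-Weil Theorem}, Vieweg, 1989.
\bibitem{SY} Y.-T. Siu, S.-K. Yeung, A generalized Bloch's theorem and the hyperbolicity of the complement of an ample divisor in an Abelian variety, Math. Ann. 306 (1996).
\bibitem{St} {\it Structure of common zeros of exponential polynomials}, preprint, arXiv:2612.14963.
\bibitem{UY} E. Ullmo, A. Yafaev, Algebraic flows on abelian varieties, J. Reine Angew. Math. 741 (2018).
\bibitem{Wg} Z. Wang, Holomorphic maps from $\C^p$ into semi-abelian varieties, arXiv:2609.05768.
\bibitem{Wa} R. Warfield, Purity and algebraic compactness for modules, Pacific J. Math. 28 (1969).
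\bibitem{Ya} K. Yamanoi, Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties, Forum Math. 16 (2004).
\bibitem{Yo} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, Math. Ann. 264 (1983).
\end{thebibliography}}

\end{document}
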